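\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the number of solutions to the discrete\\ conductivity and Schr\"odinger inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

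\begin{document}
\maketitle

\begin{abstract}
We ask how many conductivities, or Schr\"odinger potentials, on a finite graph can share one Dirichlet to Neumann map. Boyer, Garzella and Guevara Vasquez showed that they form a set of measure zero when the linearized problem is solvable at one point. Under the same hypothesis we prove that, outside an algebraic hypersurface, there are at most $g_b$ potentials and at most $g_{b-1}$ conductivities. Here $b$ is the number of boundary nodes and $g_b=1,1,2,12,286,\ldots$ counts shifted standard tableaux of staircase shape. The bound for potentials is attained for every $b$, and $g_b^{1-o(1)}$ of the potentials can be positive. For conductivities, complex or positive, the largest ambiguity is $\exp(\Theta(b^2\log b))$. We also show that the conductivity problem can reproduce the fibers of any polynomial map with integer coefficients. Consequently, deciding whether positive conductivities are uniquely determined, everywhere or almost everywhere, is hard for the universal theory of the reals, even on graphs where the linearized problem is solvable.
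\end{abstract}

\section{Introduction}

Imagine a circuit sealed in a box. Its wiring diagram is a known graph, and $b$ of its nodes, the \emph{boundary} nodes, are terminals on the outside of the box. Each edge $e$ is a component of conductivity $\gamma(e)$. Each of the remaining, \emph{interior}, nodes $v$ may leak current to the ground through a conductivity $q(v)$, called the Schr\"odinger potential. All that can be learned at the terminals is recorded in the Dirichlet to Neumann (DtN) map, the matrix that converts boundary voltages into boundary currents. We study two questions.
\begin{itemize}
\item[] \textbf{Conductivity problem}: With $q=0$, how many $\gamma$ give the same DtN map?
\item[] \textbf{Schr\"odinger problem}: With $\gamma$ fixed, how many $q$ give the same DtN map?
\end{itemize}

Call the set of parameters with a given DtN map a \emph{class}. Boyer, Garzella and Guevara Vasquez \cite{BGG} proved that if the Jacobian of the forward map is injective at one point, then every class has measure zero. We keep this hypothesis and bound the number of elements in a class. Let
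\begin{equation}\label{eq:g}
 g_b=\frac{\bigl(b(b+1)/2\bigr)!}{\prod_{0\le i<j\le b}(i+j)} .
\end{equation}
This is the number of shifted standard tableaux of shape $(b,b-1,\ldots,1)$ \cite{Thrall}, and Stirling's formula gives $\log g_b=\frac12b^2\log b+O(b^2)$.

For the Schr\"odinger problem we show that the class of almost every potential has at most $g_b$ elements, whatever the graph and the conductivity are. The bound is optimal for every $b$ (theorem~\ref{thm:q}). It counts complex potentials, but $g_b^{1-o(1)}$ of them can be real and positive (theorem~\ref{thm:qpos}).

For the conductivity problem the class of almost every conductivity has at most $g_{b-1}$ elements (theorem~\ref{thm:up}). This is optimal up to a constant factor in the exponent, even if only positive conductivities are counted (theorem~\ref{thm:low}).

One would like a second test, as simple as computing the rank of a Jacobian, that tells when the ambiguity disappears altogether. We show that there is none unless $\mathrm{NP}\subset\mathrm{BPP}$. The reason is that the conductivity problem can simulate every polynomial map with integer coefficients (theorem~\ref{thm:univ} and corollary~\ref{cor:hard}).

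\subsection{Applications}
Resistor networks serve as reduced models in electrical impedance tomography \cite{BDGM}, and \cite{BGG} proposes the Jacobian as a test for selecting non-planar networks. Our results say what this test certifies. It leaves finitely many candidates for almost every medium, with an explicit bound on their number. However, Newton's method may have $\exp(cb^2\log b)$ positive limits, each with zero residual and an invertible Jacobian, and this persists when the medium is perturbed.

\subsection{Contents}
Earlier work is reviewed in \S\ref{sec:related} and notation is fixed in \S\ref{sec:dsc}. The conductivity problem is treated in \S\ref{sec:cond} and the Schr\"odinger problem in \S\ref{sec:schroe}. What remains open is listed in \S\ref{sec:disc}. The construction that simulates polynomial maps is in Appendix~\ref{sec:app}.

\section{Related work}\label{sec:related}

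\subsection{Discrete inverse conductivity problem}
On circular planar graphs, uniqueness for positive conductivities has a combinatorial characterization, due to Curtis, Ingerman and Morrow \cite{CIM} and to Colin de Verdi\`ere, Gitler and Vertigan \cite{CGV}. Beyond the plane, Jekel \cite{Jekel} gives a sufficient condition based on layer stripping, and Deng and Jin \cite{DJ} prove uniqueness on hypercubic lattices. For arbitrary graphs, the measure zero statement of \cite{BGG} was extended to matrix valued weights in \cite{GDTWZ}. It is noted there, following Druskin, that this statement only needs the forward map to be non-constant.

Finite ambiguity is known to occur. Lam and Pylyavskyy \cite{LP} found it on cylinders. Reports from the University of Washington REU, starting from a two-to-one example of Esser, construct graphs on which some DtN map has $2^n$ preimages \cite{FP} or $n$ preimages \cite{Rong,MR}. They combine stars into arithmetic gadgets and use extra edges to hide entries of the DtN map, and we use both ideas. That an injective Jacobian makes generic classes finite is standard algebraic geometry. We are not aware of earlier results on the largest possible size of these classes, on simulating arbitrary polynomial maps, or on the complexity of deciding uniqueness.

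\subsection{Discrete inverse Schr\"odinger problem}
For general graphs the closest results are again those of \cite{BGG,GDTWZ}. Our count reduces to lowering the rank of a symmetric matrix by changing its diagonal, which is a problem from factor analysis. Wilson and Worcester \cite{WW} found two solutions for $6\times6$ matrices of rank three, in agreement with $g_3=2$. Bekker and ten Berge \cite{BtB} proved generic uniqueness when that problem is overdetermined.

\subsection{Tools from other areas}
The count uses Pragacz's formula for Lagrangian Schubert classes \cite{Pragacz}. The layered graph in \S\ref{sec:plow} is a weighted form of Hesse's alternation product \cite{Hesse}. The substitution in Appendix~\ref{sec:app} is the one used by Bass, Connell and Wright \cite{BCW} to lower degrees in the Jacobian problem. The idea of proving a universality theorem goes back to Mn\"ev \cite{Mnev}.

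\section{The discrete conductivity and Schr\"odinger problems}\label{sec:dsc}

\subsection{Preliminaries}
Let $\cG=(V,E)$ be a finite, simple, connected graph. Its nodes are split into a boundary $B$ with $|B|=b\ge1$ and an interior $I$. For $\gamma\in\C^E$ the weighted Laplacian is
\[
 L=\sum_{\{i,j\}\in E}\gamma(\{i,j\})\,(e_i-e_j)(e_i-e_j)^T .
\]
Given $q\in\C^I$, we call $\gamma,q$ \emph{well-posed} if $L_{II}+\diag(q)$ is invertible. The DtN map is then
\begin{equation}\label{eq:dtn}
 \Lambda_{\gamma,q}=L_{BB}-L_{BI}\bigl(L_{II}+\diag(q)\bigr)^{-1}L_{IB}.
\end{equation}
It is symmetric, and its rows sum to zero if $q=0$.

The \emph{class} of a conductivity $\gamma$ consists of all well-posed complex $\gamma'$ with $\Lambda_{\gamma',0}=\Lambda_{\gamma,0}$. The class of a potential is defined likewise, with $\gamma$ fixed. The parameter sets of \cite{BGG} are open sets of well-posed parameters, so our upper bounds apply to them.

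A point is \emph{regular} for a map if the Jacobian is injective there. The linearized problem is \emph{solvable} at the regular points of the forward map. A statement holds for \emph{generic} parameters if it holds outside the zero set of a non-zero polynomial. It then holds almost everywhere, both over $\C$ and over $\R$.

We often use the following consequence of the implicit function theorem. If a system has as many equations as unknowns, then any finite set of regular solutions \emph{persists} under perturbations that are small in $C^1$ near these solutions. They stay distinct and regular, and positive solutions of real systems stay positive.

\subsection{A change of variables}\label{sec:change}
The diagonal of $L$ depends on $\gamma$. The next lemma removes this dependence. We put $\gamma(\{i,j\})=0$ if $\{i,j\}\notin E$, and write $\one$ for the vector of ones and $\Id$ for the identity.

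\begin{lemma}\label{lem:w}
Let $\gamma\in\R^E$ and $h\in\R^I$ be positive. Define $R=\diag(h)L_{II}^{-1}\diag(h)$, and $\kappa_a(i)=\gamma(\{a,i\})/h(i)$ for $a\in B$, $i\in I$. Then for distinct $a,a'\in B$,
\begin{equation}\label{eq:entry}
 -(\Lambda_{\gamma,0})_{aa'}=\gamma(\{a,a'\})+\kappa_a^TR\,\kappa_{a'},
\end{equation}
and for distinct $i,j\in I$,
\begin{equation}\label{eq:inv}
 h=R\sum_{a\in B}\kappa_a,\qquad \gamma(\{a,i\})=\kappa_a(i)h(i),\qquad \gamma(\{i,j\})=-h(i)(R^{-1})_{ij}h(j).
\end{equation}
Conversely, let $R$ be symmetric and invertible, and let $\kappa$ and the off-diagonal part of $R^{-1}$ be supported on edges. If \eqref{eq:inv} gives positive $h$ and $\gamma$, then these give back $R$ and $\kappa$.
\end{lemma}
\begin{proof}
The formulas follow from \eqref{eq:dtn} and $L_{II}\one=-L_{IB}\one=\diag(h)\sum_a\kappa_a$. In the converse, $L_{II}$ and $\diag(h)R^{-1}\diag(h)$ have the same off-diagonal entries and the same row sums, so they are equal.
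\end{proof}

There is a unique $h$ for which $R^{-1}=\Id-K$ with $K$ of zero diagonal. The entries of $\kappa$ and $K$ are then smooth coordinates, one for each edge with an interior end. If every component of the interior is a clique, we may instead normalize $R$ to have unit diagonal and use the entries of $\kappa$ and $R$. In both cases we call the coordinates \emph{weights}.

Our constructions designate some pairs of boundary nodes as \emph{observed}, and join every other pair by an edge. By \eqref{eq:entry}, the conductivity of such an edge affects only its own off-diagonal entry of $\Lambda_{\gamma,0}$. That entry can replace it as a coordinate, and can take any sufficiently negative value. So only the observed entries constrain the weights.

\section{Ambiguity in the inverse conductivity problem}\label{sec:cond}
We state the bounds in \S\ref{sec:bounds} and the universality theorem in \S\ref{sec:univ}. The bounds are proved in \S\ref{sec:pup} and \S\ref{sec:plow}.

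\subsection{Finite ambiguity almost everywhere}\label{sec:bounds}

\begin{theorem}[Finite ambiguity for conductivities]\label{thm:up}
Let $b\ge2$. Every class contains at most $g_{b-1}$ regular conductivities. If the linearized problem is solvable at one conductivity, then the class of a generic conductivity has at most $g_{b-1}$ elements. Otherwise every class is infinite.
\end{theorem}

\begin{theorem}[Many positive conductivities]\label{thm:low}
There is $c>0$ such that for every large $b$ some graph with $b$ boundary nodes has the following property. On a non-empty open set of positive conductivities the linearized problem is solvable, and the class of each of them contains at least $\exp(cb^2\log b)$ positive conductivities.
\end{theorem}

Theorem 5.2 of \cite{BGG} allows a weaker hypothesis: for some $\rho_1,\rho_2$, the edgewise products of gradients of $\rho_1$-harmonic and $\rho_2$-harmonic functions span $\C^E$. For $\rho_1=\rho_2$ this is solvability of the linearized problem. For $\rho_1\ne\rho_2$ it does not imply finiteness.

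\begin{example}
Join one interior node to boundary nodes $1,2,3$ and add the edge $\{1,2\}$. There are four unknowns and three independent data, so every class is infinite. Let $\rho_1$ and $\rho_2$ equal $(1,1,1)$ and $(1,2,1)$ on the star. Up to signs, the gradients of harmonic functions are $(x,y,x+y,x-y)$ and $(x',y',x'+2y',x'-y')$. The four products are linearly independent bilinear forms, so the weaker hypothesis holds.
\end{example}

\subsection{Universality and the cost of deciding uniqueness}\label{sec:univ}

\begin{theorem}[Universality]\label{thm:univ}
Let $f:\R^n\to\R^m$ be a polynomial map with integer coefficients. There are a graph and a diffeomorphism $\gamma\mapsto(x,p)$ from its positive conductivities onto an open set $W\subset\R^n\times\R^{|E|-n}$ such that
\begin{itemize}
\item[i.] $\Lambda_{\gamma,0}=\Lambda_{\gamma',0}$ if and only if $p=p'$ and $f(x)=f(x')$;
\item[ii.] for every compact $\cK\subset\R^n$ there is $p$ with $\cK\times\{p\}\subset W$.
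\end{itemize}
For $f$ of bounded degree, the graph can be computed in polynomial time.
\end{theorem}

The proof is in Appendix~\ref{sec:app}. Recall that $\exists\R$ is the class of problems that reduce in polynomial time to real solvability of polynomial equations and inequalities. The complementary problems form the class $\forall\R$, which contains coNP.

\begin{corollary}\label{cor:hard}
The following questions about a graph are $\forall\R$-hard, even when the linearized problem is known to be solvable at some positive conductivity. The first is $\forall\R$-complete.
\begin{itemize}
\item[i.] Is every positive conductivity the only positive member of its class?
\item[ii.] Is almost every positive conductivity the only positive member of its class?
\end{itemize}
\end{corollary}
\begin{proof}
Solvability of a system of strict quadratic inequalities $h_i(z)>0$ with integer coefficients is $\exists\R$-complete, since it includes realizability of simple order types \cite{Mnev,Matousek}. Such a system is solvable exactly when
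\[
 \phi(z,y)=1-\sum_i\bigl(1-y_i^2h_i(z)\bigr)^2
\]
is positive somewhere. Apply theorem~\ref{thm:univ} to $f(z,y,w)=(z,y,w^3-\phi(z,y)w)$. The fibers of $f$ are finite, so by the constant rank theorem the linearized problem is solvable somewhere.

If $\phi\le0$ everywhere, then $f$ is injective and both answers are yes. Otherwise an open set of points have fibers of three elements, all inside one compact set $\cK$. Since $\cK\times\{p\}\subset W$ for a non-empty open set of $p$, both answers are no.

Finally, a negative answer to (i) is expressed by a polynomial system of polynomial size, whose unknowns are two conductivities and their harmonic functions.
\end{proof}

\subsection{Proof of the upper bound}\label{sec:pup}
Here $b$ is any positive integer, $N=b(b+1)/2$, and $D=\diag(d)$ for $d\in\C^N$.

\begin{lemma}\label{lem:count}
For a generic complex symmetric $N\times N$ matrix $C$, there are exactly $g_b$ vectors $d$ for which $C+D$ has nullity at least $b$. For each of them the nullity is $b$.
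\end{lemma}
\begin{proof}
Let $LG$ be the variety of Lagrangian subspaces of $(\C^2)^N$. Taking the direct sum of one line in each factor defines $\iota:(\mathbb P^1)^N\to LG$, which maps $d\in\C^N$ to the graph of $D$. For $\cL_0\in LG$, the set
\[
 \Omega=\{\cL\in LG\mid \dim(\cL\cap\cL_0)\ge b\}
\]
is the Schubert variety of the partition $\lambda=(b,b-1,\ldots,1)$ and has codimension $N$. A generic $\cL_0$ is the graph of a generic symmetric matrix $-C$, and then $\iota(d)\cap\cL_0$ is isomorphic to the nullspace of $C+D$. The symplectic group acts transitively on $LG$. By Kleiman's transversality theorem \cite{Kleiman}, for generic $\cL_0$ the preimage $\iota^{-1}(\Omega)$ is finite and reduced, lies in $\C^N$, and contains no point where the nullity exceeds $b$. Its cardinality is the degree of $\iota^*[\Omega]$.

Let $c_i$ be the Chern classes of the tautological quotient bundle, and append a zero part to $\lambda$ if $b$ is odd. Pragacz's formula (\cite[\S6]{Pragacz}, see also \cite[\S1]{KT}) states that
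\[
 [\Omega]=\Pf\,(Q_{\lambda_r,\lambda_s})_{r<s},\qquad Q_{i,j}=c_ic_j+2\sum_{k=1}^j(-1)^kc_{i+k}c_{j-k}.
\]
The pullback of the bundle has as Chern roots the point classes $\eta_1,\ldots,\eta_N$ of the factors. Put $\eta=\sum_k\eta_k$. Since $\eta_k^2=0$, we have $\iota^*c_i=\eta^i/i!$, and $\eta^N$ has degree $N!$. The identity $\sum_{k=1}^j(-1)^k\binom{i+j}{j-k}=-\binom{i+j-1}{j-1}$ gives
\[
 \iota^*Q_{i,j}=\frac{\eta^{i+j}}{i!\,j!}\,\frac{i-j}{i+j}.
\]
By Schur's identity $\Pf\bigl(\frac{x_r-x_s}{x_r+x_s}\bigr)=\prod_{r<s}\frac{x_r-x_s}{x_r+x_s}$ \cite[III.8]{Macdonald}, the degree of $\iota^*[\Omega]$ is
\[
 \frac{N!}{1!\,2!\cdots b!}\prod_{1\le i<j\le b}\frac{j-i}{j+i}=g_b.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:XYS}
Let $X$ be $N\times b$, and let $Y$ and $S$ be symmetric of sizes $N$ and $b$. For generic $(X,Y,S)$ there are exactly $g_b$ solutions $d$ of
\begin{equation}\label{eq:XYS}
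 X^T(Y+D)^{-1}X=S.
\end{equation}
\end{lemma}
\begin{proof}
For invertible $S$, use $C=Y-XS^{-1}X^T$ as a coordinate in place of $Y$. The two Schur complements of $\left[\begin{smallmatrix}S&X^T\\X&Y+D\end{smallmatrix}\right]$ have equal nullity when both exist. Hence $d$ is a solution if and only if $Y+D$ is invertible and $C+D$ has nullity $b$.

Take $C$ as in lemma~\ref{lem:count}. For each of its $g_b$ vectors $d$, let the columns of $U$ be a basis of the nullspace of $C+D$. For generic $X$ all the matrices $U^TX$ are invertible. If $(Y+D)v=0$, multiplication by $U^T$ gives $X^Tv=0$. Then $v$ is in the range of $U$, and so $v=0$. Thus all $g_b$ vectors are solutions. The triples with exactly $g_b$ solutions therefore form a dense constructible set, which contains a non-empty Zariski open set.
\end{proof}

Both inverse problems are instances of the next statement.

\begin{proposition}\label{prop:rank1}
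Let $M(t)=M_0+\sum_{k=1}^nt_ka_ka_k^T$ be a complex symmetric matrix indexed by $B\cup I$, with $|B|=b$. Let $\Lambda(t)$ be its Schur complement on $B$, defined where $M(t)_{II}$ is invertible. Then each fiber of $\Lambda$ has at most $g_b$ regular points. If there is a regular point, the fiber through a generic $t$ has at most $g_b$ points. Otherwise every non-empty fiber is infinite.
\end{proposition}
\begin{proof}
Take finitely many regular points $t^1,\ldots,t^s$ in one fiber, with $s\geq 1$. Then $n\le N$. If $n<N$, add a parameter whose vector $a$ is supported on $B$. This adds $t_{n+1}a_Ba_B^T$ to $\Lambda$. Rank one matrices span the symmetric matrices, so for generic $a$ all the points $(t^i,0)$ are regular. Repeating this, we may assume $n=N$.

Choose $t^0$ in the domain with $t^0_k\ne t^i_k$ for all $k$ and $i\geq 1$, and use the coordinates $d_k=1/(t_k-t_k^0)$. Let $A$ have columns $a_k$. In the matrix $\left[\begin{smallmatrix}M(t^0)&A\\A^T&-D\end{smallmatrix}\right]$, eliminating the last block gives $M(t)$. Eliminating $I$ instead gives a matrix $\left[\begin{smallmatrix}\Lambda(t^0)&X^T\\X&-Y-D\end{smallmatrix}\right]$, with $X$ and $Y$ independent of $d$. Eliminating both, in either order, shows that
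\[
 \Lambda(t)=\Lambda(t^0)+X^T(Y+D)^{-1}X.
\]
Our points are thus regular solutions of a system \eqref{eq:XYS}, which has $N$ equations and $N$ unknowns. They persist when $(X,Y,S)$ is moved to a nearby generic triple. Hence $s\le g_b$.

Suppose there is a regular point. Then the image of $\Lambda$ has dimension $n$. The non-regular points form a proper algebraic subset, whose image has smaller dimension. So some polynomial $P$ vanishes on the second image but not identically on the first. If $P(\Lambda(t))\ne0$, the whole fiber through $t$ is regular and the bound applies.

If there is no regular point, the image has dimension less than $n$. By the theorem on dimensions of fibers, every non-empty fiber has positive dimension.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:up}]
Delete the row and column of one boundary node from $L$. The Schur complement of the remaining matrix is a $(b-1)\times(b-1)$ block of $\Lambda_{\gamma,0}$, and it determines $\Lambda_{\gamma,0}$ because the row sums vanish. Apply proposition~\ref{prop:rank1} with $t=\gamma$.
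\end{proof}

\subsection{Proof of the lower bound}\label{sec:plow}
When the interior weights are small, each entry of the DtN map is dominated by shortest paths. We use this to encode a system of monomial equations with many solutions on the unit torus.

\begin{lemma}\label{lem:routes}
Let $\ell$ be an odd prime, $m=\ell^2$ and $n=m^4$. There is a connected graph $\cD$ with layers $0,\ldots,2\ell$, with at most $2n$ arcs of lengths in $[1,2)$ between consecutive layers, and with degrees at most $4m$, such that
\begin{itemize}
\item[i.] the first and last layers have $m^2$ vertices each, and any first and last vertex are joined by a unique shortest path, called a \emph{route}, which has $2\ell$ arcs;
\item[ii.] the incidence matrix of routes and arcs has a square submatrix $A$ with $|\det A|\ge2^{-n}(\ell/2)^{n/32}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in\{1,\ldots,m\}^2$ let $p_j(x)=(\ell-j)x_1+jx_2$. The route of a pair $(x,y)$ visits the point $(p_j(x),p_j(y))$ in layer $2j$ and the point $(p_{j+1}(x),p_j(y))$ in layer $2j+1$. Let $\cD$ be the union of these $n$ routes. The arcs leaving layer $2j$ correspond one to one to the pairs $(x,p_j(y))$. So at most $\ell\cdot m^2\cdot\ell m=n$ arcs leave even layers, and the same holds for odd layers.

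An arc changes one prescribed coordinate by an integer $d$ with $|d|<m$, which bounds the degrees. Give it the length $1+d^2/(2\ell m^2)$. A route has length less than $2\ell+1$, so a shortest path between its ends has exactly $2\ell$ arcs. By strict convexity, the $\ell$ increments of each coordinate along such a path are equal. This proves (i).

Let $M$ be the incidence matrix of routes and arcs leaving even layers, and let $G=MM^T$. The entry of $G$ for $(x,y)$ and $(x',y')$ vanishes unless $x=x'$, and then it counts the $j<\ell$ with $p_j(y)=p_j(y')$. It equals $\ell$ on the diagonal and is at most $1$ elsewhere. Fix $y$. For $j=0$, fewer than $\ell^2$ other points $y'$ satisfy this equation. For $0<j<\ell$, the difference $y'-y$ must be an integer multiple of $(j,j-\ell)$, which leaves at most $2\ell$ others. Therefore
\[
 \tr G=\ell n,\qquad \tr G^2\le4\ell^2n.
\]
Let $r$ be the number of eigenvalues of $G$ that are at least $\ell/2$. Their sum is at least $\ell n/2$, so the Cauchy--Schwarz inequality gives $r\ge n/16$. By the Cauchy--Binet formula, the squares of the $r\times r$ minors of $M$ add up to the $r$-th elementary symmetric function of the eigenvalues, which is at least $(\ell/2)^r$. There are at most $4^n$ minors, and (ii) follows.
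\end{proof}

Call the routes and arcs that index $A$ \emph{active}. Put $t_e=1$ on the other arcs. The system
\begin{equation}\label{eq:mono}
 \prod_{e\in\pi}t_e=1\quad\text{for all active routes }\pi
\end{equation}
has $|\det A|$ complex solutions, all regular and with $|t_e|=1$, as the Smith normal form of $A$ shows.

To represent them by positive numbers, let $\omega$ be a primitive cube root of unity and define
\[
 Z(t)_{ij}=1+\tfrac23\operatorname{Re}(t\,\omega^{i-j}),\qquad i,j\in\mathbb Z/3 .
\]
These entries are positive if $|t|=1$. We have $Z(t)=3P_0+tP_1+\bar tP_2$, where $P_k=(\omega^{k(i-j)}/3)_{ij}$ are mutually orthogonal projectors. Hence the product of the $Z(t_e)$ along a route is $3^{2\ell}P_0+tP_1+\bar tP_2$ with $t=\prod t_e$. Its entries $(0,0)$ and $(0,1)$ are affine coordinates for $t\in\C$.

A real $3\times3$ matrix is of the form $Z(t)$ exactly when every triple of entries, one from each of the three cyclic diagonals, has sum $3$. These matrices form an affine plane. We fix seven triples $\tau$ whose equations define it.

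\begin{proof}[Proof of theorem~\ref{thm:low}]
\textbf{Step 1. Labels.} Partition the vertices of $\cD$ into $O(m^2)$ groups, each of total degree $O(m^2)$, with every vertex of the first and last layers alone in its group. Color the arcs greedily with $O(m^2)$ colors, so that two arcs touching a common group have different colors. After splitting colors, we may assume that each is used at most $m^2$ times. Let $\chi_1$ be the number of the group of a vertex, or of the color of an arc. Let $\chi_2$ be its position within that group or color, and let $\chi_3=\chi_1+\chi_2$. Each label takes $O(m^2)$ values, and any two of them determine the vertex or the arc.

\textbf{Step 2. The graph.} To form the interior graph $\cH$, replace each vertex $u$ by three nodes $u_i$, $i\in\mathbb Z/3$. Replace each arc $e$ from $u$ to $w$ by nine paths $u_i,v_{eij},v'_{eij},w_j$, and give all their edges the length of $e$. A node of $\cH$ is specified by its \emph{owner} in $\cD$ and by one of $3+9+9$ \emph{types}.

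For each type $\sigma$, each $s\in\{1,2,3\}$ and each label value $\chi$, create a boundary node. Join it to all nodes of type $\sigma$ whose owner has $\chi_s=\chi$, and call it the $s$-th \emph{probe} of these nodes. For each of the seven triples $\tau$, create also boundary nodes $(\tau,2,\chi)$ and $(\tau,3,\chi)$. For every active arc $e$ and every $(i,j)\in\tau$, join $(\tau,2,\chi_2(e))$ to $v_{eij}$ and $(\tau,3,\chi_3(e))$ to $v'_{eij}$. There are $O(m^2)$ boundary nodes. We observe the following pairs.
\begin{itemize}
\item[a.] For each interior node, the three pairs of its probes.
\item[b.] For each edge from a node $(\tau,s,\chi)$ to an interior node $v$, that node and the first probe of $v$.
\item[c.] For each outer edge of a path, the first probes of its ends. For each middle edge over an inactive arc, the first probe of $v_{eij}$ and the second probe of $v'_{eij}$.
\item[d.] For each active arc $e$ and each $\tau$, the nodes $(\tau,2,\chi_2(e))$ and $(\tau,3,\chi_3(e))$.
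\item[e.] For each active route from $u$ to $w$, the first probes of $u_0$ and $w_0$, and those of $u_0$ and $w_1$.
\end{itemize}
All other pairs of boundary nodes are joined by edges. Items (d) and (e) give $7+2$ pairs per active arc, which match its nine middle edges. So there are as many observed pairs as weights.

\textbf{Step 3. The limit system.} Use the normalization $R=(\Id-K)^{-1}$. Write each weight as $\epsilon^{\lambda}z$, where $\lambda$ is the length of the edge and edges to the boundary have length zero. For bounded $z$ and small $\epsilon>0$, the Neumann series expresses $\kappa_a^TR\kappa_{a'}$ as a sum over walks from $a$ to $a'$ through the interior. Divide it by $\epsilon$ to the power of the shortest length. As $\epsilon\to0$ the quotient converges, with its derivatives in $z$, to the sum over shortest walks of the products of the $z$.

By Step 1, each pair in (a) or (b) has exactly one common interior neighbor. Setting their limits equal to $1$ gives the regular solution $z=1$ on all edges to the boundary. For a pair in (c), the only shortest walk is the one through the edge in question, because lengths lie in $[1,2)$. We use these pairs to set $z=1$ on outer edges and $z=Z(1)_{ij}$ on inactive middle edges.

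For a pair in (d), the shortest walks are those through the three middle edges of $e$ indexed by $\tau$. Setting these limits equal to $3$ gives seven independent linear equations, which say that the middle values over $e$ form a matrix $Z(t_e)$. For a pair in (e), each probe has a single interior neighbor and the shortest walks are the lifts of the route. The two limits are therefore the entries $(0,0)$ and $(0,1)$ of $\prod_{e\in\pi}Z(t_e)$. Equating them to those of $Z(1)^{2\ell}$ gives \eqref{eq:mono}. Thus the limit system is block triangular and has $|\det A|$ regular positive solutions.

\textbf{Step 4. Conclusion.} These solutions persist for small $\epsilon$. Lemma~\ref{lem:w} turns them into distinct positive conductivities. Give all unobserved entries one sufficiently negative value. We obtain $|\det A|$ regular points in one class, on a graph with $|E|=\binom b2$. Since the system is square, they persist for all nearby data.

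Given a large $b$, Bertrand's postulate provides a prime $\ell$ of order $b^{1/4}$ for which at most $b$ boundary nodes are needed. Add the missing boundary nodes with no observed pairs. Then $n=\ell^8$ is of order $b^2$, and $\log|\det A|\ge cb^2\log b$.
\end{proof}

\section{Ambiguity in the inverse Schr\"odinger problem}\label{sec:schroe}

\subsection{The optimal bound}

\begin{theorem}[Finite ambiguity for Schr\"odinger potentials]\label{thm:q}
Fix a graph with $b$ boundary nodes and any $\gamma\in\C^E$. Every class contains at most $g_b$ regular potentials. If the linearized problem is solvable at one potential, then the class of a generic potential has at most $g_b$ elements. Otherwise every class is infinite.

On the complete graph with $|I|=b(b+1)/2$, for generic $(\gamma,q)$ the class of $q$ has exactly $g_b$ elements.
\end{theorem}
\begin{proof}
The first part is proposition~\ref{prop:rank1} with $M_0=L$ and $a_k=e_k$, $k\in I$.

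On the complete graph put $X=L_{IB}$ and $Y=L_{II}+\diag(q)$. The linear map $(\gamma,q)\mapsto(X,Y)$ is onto the pairs with $Y$ symmetric. The potential $q+d$ is in the class of $q$ exactly when $d$ solves \eqref{eq:XYS} with $S=X^TY^{-1}X$. Let $O$ be a non-empty Zariski open set of triples as in lemma~\ref{lem:XYS}, and let $d^0$ be a solution for one of them. The set of $(X,Y)$ with
\[
 (X,\;Y-\diag(d^0),\;X^TY^{-1}X)\in O
\]
is then non-empty and Zariski open. Shifting $Y$ by a diagonal matrix does not change the number of solutions, so on this set the class has $g_b$ elements.
\end{proof}

In particular the bound is attained for almost all positive $\gamma$ and $q$ on this graph, although the other members of the class may be complex. Requiring them to be positive does not change the leading term of the exponent.

\begin{theorem}[Many positive potentials]\label{thm:qpos}
On the complete graph with $|I|=b(b+1)/2$ there is a non-empty open set of positive $(\gamma,q)$ for which the class of $q$ contains at least
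\[
 \exp\bigl((\tfrac12-o(1))\,b^2\log b\bigr)=g_b^{\,1-o(1)}
\]
regular positive potentials, as $b\to\infty$.
\end{theorem}

\subsection{Proof of the lower bound for positive potentials}
We first construct a matrix product that is nearly symmetric in many groups of variables. Let $k\le J$ and $k_i=\min(k,J-i+1)$ for $1\le i\le J$. Define the $k\times k$ matrices
\[
 \Delta=\diag(1,\delta,\ldots,\delta^{k-1}),\qquad T(t)=\Id+t\one\one^T,\qquad Q_i=\Delta T(t_{i1})\Delta\cdots\Delta T(t_{ik_i})\Delta .
\]
Let $M(t)$ be the $k\times J$ matrix whose $j$-th column is $Q_1\cdots Q_j\one$. For a strictly lower triangular matrix $S$, put $\Phi(S,t)=(\Id+S)M(t)$. This map has $\binom k2+\sum_ik_i=kJ$ variables and $kJ$ components.

\begin{lemma}\label{lem:gadget}
For small $\delta>0$, some fiber of $\Phi$ contains $\prod_ik_i!$ regular points with all variables positive.
\end{lemma}
\begin{proof}
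For $r\le\min(j,k)$, let $m_{rj}$ be the minor on rows $1,\ldots,r$ and columns $j-r+1,\ldots,j$. Let $\Pi_r$ be the orthogonal projector onto $\xi_r=e_1\wedge\cdots\wedge e_r$. As $\delta\to0$ we have $\delta^{-\binom r2}\wedge^r\!\Delta\to\Pi_r$. The leading $r\times r$ minor of $T(t)$ is $1+rt$. Hence, after division by a power of $\delta$,
\[
 \wedge^rQ_i\to\pi_i(r)\,\Pi_r,\qquad\text{where}\quad \pi_i(r)=\prod_{s=1}^{k_i}(1+rt_{is}).
\]
The exterior product of columns $j-r+1,\ldots,j$ of $M(t)$ is
\[
 \wedge^r(Q_1\cdots Q_{j-r+1})\Bigl(\one\wedge(\wedge^{r-1}Q_{j-r+2})\bigl(\one\wedge\cdots(\one\wedge Q_j\one)\bigr)\Bigr),
\]
and $\Pi_s(\one\wedge\xi_{s-1})=\pm\xi_s$. So $m_{rj}$, divided by a power of $\delta$, is a polynomial in $\delta$ and $t$ whose value at $\delta=0$ is
\begin{equation}\label{eq:lim}
 \pm\prod_{i\le j}\pi_i\bigl(\min(r,j-i+1)\bigr).
\end{equation}
By induction on $r$ and then on $j$, these values determine rationally all $\pi_i(r)$ with $1\le r\le k_i$. Since $\pi_i(0)=1$, they determine the polynomials $\pi_i$. Therefore \eqref{eq:lim} is regular at any positive $t$ with distinct entries. It is also invariant under permutations of $t_{i1},\ldots,t_{ik_i}$, for each $i$. There are as many minors as variables $t_{is}$. By persistence, for small $\delta$ there are $\prod_ik_i!$ positive points $t$ that are regular for the minors and give them the same non-zero values.

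A matrix with all $m_{rj}\ne0$ factors uniquely as $FM'$, where $F$ is unit lower triangular and $M'_{rj}=0$ for $j<r$. The minors do not depend on $F$. They determine $M'$ recursively, because $M'_{rj}$ appears in $m_{rj}$ with coefficient $m_{r-1,j-1}$, or $1$ if $r=1$. Thus $(F,m)$ are coordinates, and in them $\Phi(S,t)=((\Id+S)F(t),m(t))$.

Let $F^*$ be lower triangular with $F^*_{rs}=\rho^{r-s}$ for $r\ge s$. For each of our points $t$, set $\Id+S=F^*F(t)^{-1}$. The points $(S,t)$ are regular and lie in one fiber. For $r>s$ the entry $S_{rs}=\rho^{r-s}+O(\rho^{r-s-1})$ is positive when $\rho$ is large.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:qpos}]
Since $\gamma$ is known, we may take $\Gamma=L_{BB}-\Lambda_{\gamma,q}$ as the data. It is a sum of contributions from the components of the interior.

\textbf{Step 1. Realizing $\Phi$.} Take $k$ boundary nodes for the rows, $J$ for the columns, and an interior node for each variable. Place the rows at height $0$, the entries of $S$ at height $1$, the $t_{is}$ at heights $2,3,\ldots$ in their order of appearance, and all columns at one greater height $\lambda$. Expand the product defining $\Phi$. Then $\Phi_{rj}-\Phi_{rj}(0,0)$ is a sum over sequences of increasing height from row $r$, through variables, to column $j$. Each term is the product of the variables visited and of one constant for each consecutive pair. This constant depends only on the pair. It is zero or has the form $x^T\Delta^py\ge0$, with $x,y\in\{e_1,\ldots,e_k,\one\}$.

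Join the pairs with a non-zero constant by edges. The conductivity is that constant times $\epsilon$ to the power of the height difference. Parametrize $q$ so that $1/(L_{vv}+q(v))$ is the variable of $v$. By the Neumann series, $\epsilon^{-\lambda}\Gamma_{rj}\to\Phi_{rj}-\Phi_{rj}(0,0)$ with derivatives as $\epsilon\to0$. The solutions in lemma~\ref{lem:gadget} persist, and their potentials are positive because $L_{vv}\to0$. There are at least $(k!)^{J-k}$ of them.

\textbf{Step 2. Packing.} Let $k=\lfloor b/\log b\rfloor$ and $p=\lfloor b/k\rfloor-1$, and choose disjoint sets $B_0,\ldots,B_p\subset B$ of size $k$. For $1\le i\le p$, attach a network from Step 1 with rows $B_i$ and columns $B_0\cup\cdots\cup B_{i-1}$. Multiply its conductivities and potentials by $\theta^i$, which multiplies its contribution to $\Gamma$ by $\theta^i$. The entries between its rows and columns receive contributions only from the networks $i'\ge i$. After division by $\theta^i$, those with $i'>i$ vanish as $\theta\to0$. For small $\theta$ we thus get at least
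\[
 \prod_{i=1}^p(k!)^{(i-1)k}=\exp\Bigl(\tbinom p2\,k\log k!\Bigr)=\exp\bigl((\tfrac12-o(1))\,b^2\log b\bigr)
\]
regular positive solutions that agree on all these entries.

\textbf{Step 3. The remaining entries.} For each remaining pair $a\ne a'$, add an interior node joined to $a$ and $a'$ with conductivity $\sigma$. It adds $\sigma^2/(2\sigma+q)$ to the entries of $\Gamma$ indexed by $\{a,a'\}$, and this takes every value in $(0,\sigma/2)$ for $q>0$. For large $\sigma$ we can make $\Gamma_{aa'}=\sigma/4$ for all our solutions. Next attach to each $a$ an interior node of degree one, with a much larger conductivity, and equalize $\Gamma_{aa}$ in the same way.

Now $|I|=b(b+1)/2$, and the Jacobian at each solution is block triangular and invertible. The solutions persist when the missing edges are added with small positive conductivities, and when $\gamma$ and the data are perturbed.
\end{proof}

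\section{Discussion and future work}\label{sec:disc}
Solvability of the linearized problem at one point is equivalent to finite ambiguity almost everywhere. For complex potentials the worst case is exactly $g_b$. Two finer questions remain open. We do not know whether all $g_b$ potentials can be positive at once. For conductivities our bounds differ in the constant in front of $b^2\log b$, and we do not know whether $1/2$ is the right value.

Corollary~\ref{cor:hard} indicates that the combinatorial description of uniqueness on circular planar graphs has no efficiently checkable extension to all graphs. It leaves room for such a description on a fixed surface or for bounded degrees, since our graphs have many edges between boundary nodes.

\appendix
\section{Proof of universality}\label{sec:app}

\subsection{A normal form for polynomial maps}
In this subsection all variables are positive and all coefficients are integers. A polynomial map $F(x,y_1,\ldots,y_s)$ is an \emph{extension} of $f(x)$ if there are polynomials
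\[
 c_j=y_j+P_j(x,y_1,\ldots,y_{j-1})
\]
such that $F$ and $(f,c_1,\ldots,c_s)$ have the same fibers. We call the $c_j$ \emph{offsets}. An extension of an extension is an extension.

We sort variables into four kinds. There are \emph{left} variables, each with an index $k\geq 0$, and \emph{right} variables, each with an index $l\geq 0$, where $k$ and $l$ have finite ranges. There is one \emph{middle} variable $T_{kl}$ for each $(k,l)\ne(0,0)$, and we put $T_{00}=1$. The other variables are \emph{auxiliary}. A \emph{basic monomial} is a non-constant product $\alpha T_{kl}\beta$, where $\alpha$ is $1$ or a left variable of index $k$, and $\beta$ is $1$ or a right variable of index $l$.

\begin{lemma}\label{lem:normal}
Every $f$ has an extension in which each component is a sum of distinct auxiliary variables and at most one basic monomial. For bounded degree it can be found in polynomial time.
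\end{lemma}
\begin{proof}
Suppose a component has a term $\nu PQ$, with $\nu\in\mathbb Z$ and monomials $P,Q$. Add variables $y,z$ and components $y+P$, $z+Q$, and make the replacement
\begin{equation}\label{eq:move}
 \nu PQ\ \longrightarrow\ -\nu(yz+yQ+zP).
\end{equation}
The two sides differ by $\nu(y+P)(z+Q)$, so this gives an extension. Below, $\alpha_k$ and $\beta_l$ denote left and right variables with the indicated index, and $k',l'$ denote indices not used before.

\textbf{Step 1. Terms of degree at least three.} Using \eqref{eq:move} with $\deg P=2$, lower all degrees to at most three. On a cubic term, \eqref{eq:move} with $\deg P=1$ replaces one factor by a new variable and creates no other cubic term. Do this for all three factors of every cubic term. Each cubic term is now a product of three distinct variables that occur in no other cubic term. Declare them to be $\alpha_{k'},T_{k'l'},\beta_{l'}$. Declare all other variables to be left of index $0$.

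\textbf{Step 2. Quadratic terms.} The move \eqref{eq:move} replaces $xx'$ by the products of consecutive variables in the chain $x,z,y,x'$. Repeating it gives a chain of any odd length, with new inner variables, and otherwise creates only linear terms. We must assign kinds to the inner variables so that all consecutive products are basic. The chain
\[
 \beta_l,\ T_{k'l},\ \alpha_{k'},\ T_{k'l'},\ \beta_{l'},\ T_{0l'},\ \alpha_0
\]
has this property, and leads from any right variable to a left variable of index $0$. Its last four links do the same for a left variable of non-zero index. From $T_{kl}$ we first step to a new $\beta_l$. Finally, two left variables of index $0$ are joined by a chain of length $2$ through a new $\beta_0$. They are also joined by one of length $7$, through a new $\beta_0$ and then the chain displayed. So any two variables, equal or not, are joined by a suitable odd chain.

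\textbf{Step 3. Linear terms.} Middle variables and variables of index $0$ are basic. For a left variable $\alpha$ of index $k\ne0$ that occurs in a linear term, add new variables $T_{kl'},T_{0l'},\beta_{l'},\alpha_0$ and the components
\[
 T_{kl'},\qquad T_{0l'},\qquad T_{kl'}(\alpha+\beta_{l'}),\qquad T_{0l'}(\beta_{l'}+\alpha_0).
\]
Their terms are basic. Since variables are positive, this is an extension with offsets $T_{kl'}$, $T_{0l'}$, $\beta_{l'}+\alpha$ and $\alpha_0+\beta_{l'}$. They determine $\alpha-\alpha_0$, so we may replace $\alpha$ by $\alpha_0$ in all linear terms. Right variables are treated symmetrically.

\textbf{Step 4. Coefficients.} After dropping constants, each component is an integer combination of basic monomials. Say that an auxiliary variable \emph{represents} a polynomial if their difference is a linear combination of components added in this step. A new $y$ with the component $y+\mu$ represents $-\mu$. If distinct $y_1,\ldots,y_j$ represent $P_1,\ldots,P_j$, a new $y$ with the component $y+y_1+\cdots+y_j$ represents $-\sum P_i$. So we can negate, copy and add, and we can multiply by an integer through repeated doubling. Replace each old component by a variable that represents it. Lastly, add every unused $T_{kl}$ as a new variable and as a component.

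For bounded degree, Steps 1--3 use a bounded number of moves per term. Step 4 is polynomial in the size of their output.
\end{proof}

\subsection{The graph}
\begin{proof}[Proof of theorem~\ref{thm:univ}]
Write $x=x'-z$ with $x',z$ positive, and let $F$ be the extension of $(x',z)\mapsto(f(x'-z),z)$ given by lemma~\ref{lem:normal}.

\textbf{Step 1. Construction.} The interior consists of a clique and of isolated nodes. The clique has a node $\mathsf l_k$ for each left index and a node $\mathsf r_l$ for each right index. One isolated node is the \emph{center} and the others are \emph{hubs}. The boundary nodes created in this step are \emph{senders} or \emph{receivers}. Edges carry either a variable or the constant $1$, and those that carry $1$ are \emph{unit} edges. The edge $\mathsf l_k\mathsf r_l$ carries $T_{kl}$. The other clique edges are exceptions and carry nothing.

Every sender is joined to the center by a unit edge. Every hub is joined by a unit edge to one special receiver $\mathsf o$. For each $k$ and each $\alpha$ that is $1$ or a left variable of index $k$, create a sender joined to $\mathsf l_k$ by an edge carrying $\alpha$. Likewise, for each $l$ and $\beta$, create a receiver joined to $\mathsf r_l$ by an edge carrying $\beta$, and joined to a hub of its own by a unit edge.

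The \emph{path sum} of a sender and a receiver is the sum, over the paths between them through one isolated node or one edge $\mathsf l_k\mathsf r_l$, of the product of what the edges carry. A \emph{port}, with a given hub and a given variable, is a new receiver joined to that hub by a unit edge and to the center by an edge carrying that variable. We complete the construction as follows.
\begin{itemize}
\item[a.] For each auxiliary variable $y$, create a port with a new hub and the variable $y$.
\item[b.] Each basic monomial $\mu=\alpha T_{kl}\beta$ in $F$ determines a sender $r$ and a receiver $s$. Join $r$ to the hub of $s$ by an edge carrying a new variable $w$. Create a port for $\mu$ with that hub and a new variable $v$. Observe the pairs that $r$ forms with $s$ and with the port. Their path sums are $\mu+w$ and $w+v$, which determine $v-\mu$.
\item[c.] For each component of $F$, create a sender $r$. The ports of its terms have distinct hubs. Join $r$ to each of these hubs by an edge carrying a new variable $w_i$. Observe the pairs that $r$ forms with these ports and with $\mathsf o$. If $v_i$ are the variables of the ports, the path sums are $w_i+v_i$ and $\sum_iw_i$.
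\end{itemize}
Up to offsets, $\sum_iw_i$ is the negative of the component. So the observed path sums form an extension $F'$ of $F$. Each variable of $F'$ is carried by exactly one edge.

\textbf{Step 2. Calibration.} Join each interior node $i$ to three further boundary nodes of its own, one of which we call $a_i$. Use the weights of \S\ref{sec:change} with $R$ of unit diagonal. They are all positive, since the block of $L_{II}$ on the clique is an irreducible invertible M-matrix. Observe the three pairs of new nodes at each $i$. Their entries are the pairwise products of the three new weights, and determine them. For each unit edge $\{a,i\}$ with $a\in B$, observe $\{a,a_i\}$. For each clique edge $\{i,j\}$ that carries no variable, observe $\{a_i,a_j\}$. No boundary node has two neighbors in the clique, so each of these entries is, up to sign, the weight of that edge times known weights. Thus the entries observed in this step are equivalent to the weights of all edges that carry no variable. Finally, join all unobserved pairs of boundary nodes by edges.

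\textbf{Step 3. Coordinates.} Orient edges from senders to the interior, from $\mathsf l_k$ to $\mathsf r_l$, and from the interior to receivers. The unit edges form a spanning tree on the senders, receivers and interior nodes. Indeed they form one tree rooted at the center and one rooted at $\mathsf o$, and the edge $\mathsf l_0\mathsf r_0$ joins the two. So there is a unique positive function $\psi$, equal to $1$ at the center, such that each unit edge from $u$ to $v$ has weight $\psi(v)/\psi(u)$.

If an edge from $u$ to $v$ carries a variable, define the value of that variable as the weight times $\psi(u)/\psi(v)$. For a sender $r$ and a receiver $s$, the quantity $\kappa_r^TR\kappa_s$ is then $\psi(s)/\psi(r)$ times their path sum.

Let $p$ consist of $z$, the offsets of $F'$, the weights of the edges that carry no variable, and the unobserved off-diagonal entries of $\Lambda_{\gamma,0}$. Each change of variables we have made has a smooth inverse, so $\gamma\mapsto(x,p)$ is a diffeomorphism onto an open set $W$. Two DtN maps agree exactly when those weights, those entries and the values of $F'$ agree. This proves (i).

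\textbf{Step 4. Positivity.} Given $\cK$, choose $z$ and then the offsets, in order, so large that all variables of $F'$ are positive for $x\in\cK$. They then stay in a compact subset of the positive orthant. Let $\psi=\delta$ on the nodes $\mathsf r_l$ and $\psi=1$ elsewhere. Give weight $\delta$ to the clique edges that carry nothing, and weight $1$ to the edges from the interior to the nodes added in Step 2. On the clique we have $R=\Id+\delta O$, where the off-diagonal entries of $O$ lie in a compact subset of $(0,\infty)$. For small $\delta$ the off-diagonal entries of $R^{-1}$ on the clique are therefore negative, and \eqref{eq:inv} gives positive conductivities. Choosing the unobserved entries sufficiently negative proves (ii).
\end{proof}

\begin{remark}
In \cite{BGG} the interior is assumed connected. This holds in theorems~\ref{thm:low} and \ref{thm:qpos}, and it can be arranged here too. Add a boundary node $a^*$ joined to one node of each interior component, and calibrate these edges as in Step 2. Let $\Lambda$ be the resulting DtN map. Now make $a^*$ interior and join it to two new boundary nodes $1,2$ with conductivities $\gamma_1,\gamma_2$. With $\sigma=\Lambda_{a^*a^*}+\gamma_1+\gamma_2$, the new DtN map has entries $\gamma_i\Lambda_{a^*a}/\sigma$ at $(i,a)$, $-\gamma_1\gamma_2/\sigma$ at $(1,2)$, and $\gamma_1-\gamma_1^2/\sigma$ at $(1,1)$. They give $\gamma_1/\gamma_2$, then $\gamma_1$, $\gamma_2$ and $\sigma$. Hence the new data are equivalent to $(\Lambda,\gamma_1,\gamma_2)$.
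\end{remark}

\end{document}
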